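\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks[3]

\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ub}{\underline{u}}
\DeclareMathOperator{\dist}{dist}

\title[Generic energy convergence for MCF with contact angle]
{BV solutions for mean curvature flow with constant contact angle: generic energy convergence of the Allen--Cahn approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Laux showed that the Allen--Cahn equation with boundary contact energy converges to a BV solution of mean curvature flow with Young's angle condition, provided that the energies converge. We prove that this hypothesis holds generically, in every dimension, for every angle $\alpha\in(0,\pi)$ and past singularities. First, along a subsequence, the energies converge for all but countably many admissible levels of any continuous initial level-set function. Strictly monotone flows require neither an exceptional set nor a subsequence. Second, at every level, the phase fields converge to the level-set flow with contact angle $\alpha$. The main tools are an inequality for the energy minimum between two ordered solutions and a Liouville theorem in a half-space.
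\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
An interface driven by surface tension inside a container moves by mean curvature flow (MCF) and meets the wall at Young's angle. Owen and Sternberg~\cite{OS} modelled this by the gradient flow of Cahn's energy, whose $\Gamma$-limit had been identified by Modica~\cite{Mo}. The model is the Allen--Cahn equation with a nonlinear Robin condition. We study its sharp-interface limit globally in time.

As long as the limiting flow is smooth, convergence in the plane was proved by Abels and Moser~\cite{AM} for angles near $90^\circ$, and by Hensel and Moser~\cite{HM} for general angles and a class of boundary energies. Past singularities, the available results are conditional. Hensel and Laux~\cite[Theorem~1]{HL}, following Luckhaus and Sturzenhecker~\cite{LSt} and Laux and Simon~\cite{LSi}, obtain a BV solution $A(t)$ under the hypothesis
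\begin{align}\label{eq:EC}
\lim_{\eps\downarrow0}\int_0^TE_\eps(u_\eps(\cdot,t))\,dt=\int_0^TE(A(t))\,dt .
\end{align}
This excludes multiple layers and films along the wall. Marshall-Stevens, Takada, Tonegawa and Workman~\cite{MTTW} obtain a varifold form of the angle condition under non-concentration hypotheses at the wall. Even without a boundary, Ilmanen's convergence theorem~\cite{Il} does not give~\eqref{eq:EC}. Brakke-type flows with contact angle were constructed by Tashiro~\cite{Ta} through elliptic regularization. For recent work on other approximations in the whole space, see~\cite{ADMS,DS}.

Our first main result proves~\eqref{eq:EC} for all but countably many levels of the initial datum. For these levels the conclusion of~\cite[Theorem~1]{HL} becomes unconditional. To our knowledge, this is new for the Allen--Cahn equation even when the boundary energy vanishes.

The closest earlier work concerns the level-set equation. Evans and Spruck~\cite{ES} found an $L^1$-bound on the curvature of the level sets and deduced that almost every level is a unit-density Brakke flow. Ullrich and Laux~\cite{UL} used this bound to show that almost every level is a BV solution, and Laux and Takasao~\cite{LT} included obstacles. The idea of gaining information from neighbouring levels comes from~\cite{ES}. Our Proposition~\ref{prop:obstacle} is a variational counterpart of their bound, which needs two ordered solutions instead of a smooth foliation. It also gives~\eqref{eq:EC} for every strictly monotone flow. For time-discrete schemes without boundary, the mean convex case is due to De~Philippis and Laux~\cite{DL} and Fuchs and Laux~\cite{FL}.

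The argument requires that interfaces belonging to different levels stay apart, up to the wall. This follows from our second main result, the convergence to the level-set flow with contact angle. Such convergence was proved by Evans, Soner and Souganidis~\cite{ESS} in the whole space, by Katsoulakis, Kossioris and Reitich~\cite{KKR} for the Neumann condition in convex domains, and by Barles and Da~Lio~\cite{BD} for oblique derivative conditions. Eto and Jang~\cite{EJ} treat a minimizing movement scheme with contact angle. For a general boundary energy, the one-dimensional profile does not satisfy the Robin condition. A Liouville theorem allows us to avoid constructing a profile near the contact line.

We do not prove~\eqref{eq:EC} for every initial datum. Also, in addition to the conditions in~\cite{HL}, we ask the initial phase fields to converge locally uniformly away from the initial interface.

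\subsection{Precise setting and assumptions}
Let $d\ge2$, and let $\Omega\subset\R^d$ be a smooth bounded domain with inward unit normal $\nu$. We consider
\begin{align}\label{eq:AC}
\p_tu_\eps=\Delta u_\eps-\frac1{\eps^2}W'(u_\eps)\ \text{ in }\Omega,\qquad
\eps\,\p_\nu u_\eps=\sigma'(u_\eps)\ \text{ on }\p\Omega,
\end{align}
for $t>0$, with $u_\eps(\cdot,0)=u_{\eps,0}$. Write $f_\pm=\max\{\pm f,0\}$. We assume
\begin{gather}
\tag{A1}W(r)=\tfrac12(1-r^2)^2,\\
\tag{A2}\label{A2}\sigma\in C^{1,1}(\R),\quad\sigma(-1)=0,\quad|\sigma'(r)|\le\theta(1-r^2)_+\ \text{ for some }\theta\in(0,1).
\end{gather}
Set $\psi(r)=\int_{-1}^r(1-\tau^2)_+\,d\tau$ and $c_0=\psi(1)$. Young's law $c_0\cos\alpha=\sigma(1)$ defines $\alpha\in(0,\pi)$, and $|\cos\alpha|\le\theta$. Note that $\sigma$ is a Lipschitz function of $\psi$.

The bound in~\eqref{A2} is the one used in~\cite{MTTW}. Unlike~\cite{HL}, we need neither $\sigma'>0$ nor $\sigma\ge(\cos\alpha)\psi$. The hypotheses of~\cite{HL} bound $\sigma$ rather than $\sigma'$, although the proof there also uses $\sigma'<\psi'$ in $(-1,1)$. For $\sigma\in C^2([-1,1])$, these conditions together imply~\eqref{A2} by l'H\^opital's rule. Proposition~\ref{prop:sharp} shows that our results need a bound on $\sigma'$.

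The diffuse energy and its sharp-interface limit are
\begin{align*}
E_\eps(v)&=\int_\Omega\Big(\frac\eps2|\nabla v|^2+\frac1\eps W(v)\Big)dx+\int_{\p\Omega}\sigma(v)\,d\H^{d-1},\\
E(F)&=c_0\H^{d-1}(\p^*F\cap\Omega)+\sigma(1)\H^{d-1}(\p^*F\cap\p\Omega).
\end{align*}
We write $E_\eps(v;\phi)$ and $E(F;\phi)$ for the same quantities with a weight $\phi$, and $\delta E_\eps(v)[\phi]$ for the derivative of $E_\eps$ at $v$ in direction $\phi$. The weak form of~\eqref{eq:AC} is $\int_\Omega\eps\,\p_tu_\eps\,\phi\,dx=-\delta E_\eps(u_\eps)[\phi]$ for $\phi\in H^1(\Omega)$.

Initial phase fields always lie in $H^1(\Omega)\cap C(\Ob;[-1,1])$. We use the following standard facts, for which the sign of $\sigma'$ is irrelevant; see~\cite[Lemmas~6--8]{HM} and~\cite{Li}. There is a unique weak solution. It is continuous on $\Ob\times[0,\infty)$, takes values in $[-1,1]$, and belongs to $L^2(0,T;H^2)\cap H^1_{\rm loc}((0,\infty);H^1)$ for all $T$. For $t>0$ it is smooth in $\Omega$, and $\nabla u_\eps$ is continuous up to $\p\Omega$. In the variables $(x/\eps,t/\eps^2)$, the local H\"older estimates for the solution and its gradient are uniform in $\eps$. The weak form gives $\p_t^2u_\eps\in L^2_{\rm loc}((0,\infty);(H^1)^*)$, whence $u_\eps\in C^1((0,\infty);L^2)$. Finally,
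\begin{gather}\label{eq:diss}
E_\eps(u_\eps(t))+D^+(u_\eps;t)+D^-(u_\eps;t)=E_\eps(u_{\eps,0}),\\
\notag D^\pm(u_\eps;t):=\int_0^t\!\!\int_\Omega\eps(\p_tu_\eps)_\pm^2\,dx\,dt' .
\end{gather}

For $g\in C(\Ob)$, the level-set formulation of the limit problem is
\begin{align}\label{eq:LS}
\p_tU=|\nabla U|\,\nabla\cdot\frac{\nabla U}{|\nabla U|}\ \text{ in }\Omega,\qquad
\p_\nu U=(\cos\alpha)|\nabla U|\ \text{ on }\p\Omega,\qquad U(\cdot,0)=g .
\end{align}
A lower semicontinuous function $v$ on $\Ob\times[0,\infty)$ is a \emph{supersolution} if, whenever $\varphi$ is smooth and $v-\varphi$ has a local minimum at $(x,t)$ with $t>0$, one of the following holds at that point:
\begin{align}
\label{eq:visc1}&\p_t\varphi\ge(I_d-n\otimes n):\nabla^2\varphi\quad\text{for some unit vector $n$ with }\nabla\varphi=|\nabla\varphi|n,\\
\label{eq:visc2}&x\in\p\Omega\quad\text{and}\quad\p_\nu\varphi\le(\cos\alpha)|\nabla\varphi| .
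\end{align}
Subsolutions are defined symmetrically. We use the following result of Barles~\cite[Theorem~3.1]{Ba} and Ishii and Sato~\cite{IS}. If a bounded subsolution $v_1$ and a bounded supersolution $v_2$ satisfy $v_1(\cdot,0)\le g\le v_2(\cdot,0)$, then $v_1\le v_2$. Moreover,~\eqref{eq:LS} has a unique continuous solution $U$.

Replacing $(u_\eps,U,\sigma(r),\alpha)$ by $(-u_\eps,-U,\sigma(-r)-\sigma(1),\pi-\alpha)$ preserves the setting and changes the energies by a constant. We call this \emph{exchanging the phases}.

Section~\ref{sec:results} contains the statements. Energy convergence is proved in Section~\ref{sec:energy}, using the convergence to the level-set flow. The latter is proved independently in Section~\ref{sec:level}.

\section{Main results}\label{sec:results}

\subsection{Energy convergence and existence of $BV$ solutions}
We use the solution concept of~\cite[Definition~1]{HL}, stated for all times and with the surface tension $c_0$ included in the velocity term of the motion law.

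\begin{definition}\label{def:BV}
Let $A(t)\subset\Omega$, $t\ge0$, be sets of uniformly bounded perimeter with $\chi_A\in C([0,\infty);L^1(\Omega))$. Let $\nu_A=\nabla\chi_A/|\nabla\chi_A|$ and $d\mu=c_0\,d\H^{d-1}\llcorner(\p^*A(t)\cap\Omega)\,dt$. We call $A$ a \emph{$BV$ solution to MCF with contact angle $\alpha$} if there is $V\in L^2(\mu)$ such that the following hold for every $T>0$.
\begin{enumerate}[1.]
\item (Normal velocity) For all $\zeta\in C^1(\Ob\times[0,T])$,
\begin{align}\label{eq:vel}
c_0\Big(\int_{A(T)}\zeta(\cdot,T)\,dx-\int_{A(0)}\zeta(\cdot,0)\,dx-\int_0^T\!\!\int_{A(t)}\p_t\zeta\,dx\,dt\Big)=\int_{\{t<T\}}V\zeta\,d\mu .
\end{align}
\item (Motion law) For all $B\in C^1(\Ob\times[0,T];\R^d)$ with $B\cdot\nu=0$ on $\p\Omega$,
\begin{multline}\label{eq:motion}
\int_{\{t<T\}}(I_d-\nu_A\otimes\nu_A):\nabla B\,d\mu
+\sigma(1)\int_0^T\!\!\int_{\p^*A(t)\cap\p\Omega}(I_d-\nu\otimes\nu):\nabla B\,d\H^{d-1}dt\\
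=\int_{\{t<T\}}VB\cdot\nu_A\,d\mu .
\end{multline}
\item (Energy dissipation) $E(A(T))+\int_{\{t<T\}}V^2\,d\mu\le E(A(0))$.
\end{enumerate}
We say that $A$ satisfies \emph{Brakke's inequality} if, for almost all $t_1<t_2$ and all nonnegative $\phi\in C^1(\Ob\times[t_1,t_2])$,
\begin{align}\label{eq:Brakke}
E(A(t);\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}E(A(t);\p_t\phi)\,dt-\int_{\{t_1<t<t_2\}}\big(\phi V^2+V\nu_A\cdot\nabla\phi\big)\,d\mu .
\end{align}
\end{definition}

\begin{definition}
Let $g\in C(\Ob)$. A level $s\in\R$ is \emph{admissible} if $\{g>s\}$ has finite perimeter and $\{g=s\}$ is a Lebesgue null set. We denote the set of admissible levels by $\Lambda$. Initial phase fields are \emph{well prepared for $s\in\Lambda$} if $E_\eps(u_{\eps,0})\to E(\{g>s\})$ and
\begin{align}\label{eq:data}
u_{\eps,0}\to\pm1\quad\text{locally uniformly in }\{x\in\Ob:\pm(g(x)-s)>0\}.
\end{align}
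\end{definition}

If $g\in BV(\Omega)$, almost every level is admissible. Well-prepared data exist for every admissible level, by Lemma~\ref{lem:Gamma}~iii) and a diagonal argument. In what follows, $U$ solves~\eqref{eq:LS} and
\[
A_s(t):=\{x\in\Omega:U(x,t)>s\}.
\]

\begin{theorem}\label{thm:main}
Let $g\in C(\Ob)$. For each $s\in\Lambda$, let $u^s_\eps$ solve~\eqref{eq:AC} with arbitrary initial data that are well prepared for $s$. Then for every sequence $\eps\downarrow0$ there are a subsequence and a countable set $N$ such that the following hold for all $s\in\Lambda\setminus N$.
\begin{enumerate}[i)]
\item $\psi(u^s_\eps)\to c_0\chi_{A_s}$ in $C([0,T];L^1(\Omega))$ for every $T>0$.
\item $E_\eps(u^s_\eps(t))\to E(A_s(t))$ for all but countably many $t\ge0$. In particular,~\eqref{eq:EC} holds for every $T>0$.
\item $A_s$ is a $BV$ solution to MCF with contact angle $\alpha$ and satisfies Brakke's inequality.
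\end{enumerate}
\end{theorem}

The data for different levels need not be ordered or related in any way. The set $N$ may depend on the data and the subsequence, but the statement in~iii) involves neither. Thus all but countably many admissible levels of any solution to~\eqref{eq:LS} are global $BV$ solutions. By Lemma~\ref{lem:Gamma}~ii), assertion~ii) also yields the non-concentration hypotheses of~\cite{MTTW}.

\begin{theorem}\label{thm:monotone}
Let $g\in C(\Ob)$ and $s\in\Lambda$. Suppose that the level $s$ starts moving strictly inwards, that is,
\begin{align}\label{eq:inward}
\{U(\cdot,h)\ge s\}\subset\{g>s\}\quad\text{for all small }h>0,
\end{align}
or that this holds after exchanging the phases. Then i)--iii) hold for this level and all well-prepared data as $\eps\downarrow0$, without passing to a subsequence.
\end{theorem}

The model case is a strictly mean convex initial surface: near $\{g=s\}$ the function $g$ is smooth, with $\nabla g\ne0$, $\nabla\cdot\frac{\nabla g}{|\nabla g|}<0$, and $\p_\nu g\le(\cos\alpha)|\nabla g|$ on $\p\Omega$. Then~\eqref{eq:inward} follows by comparing truncations of $U$ and $g-ct$ for small $c>0$.

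\subsection{Convergence to the level-set flow}
The second main result holds at every level and needs no energy bound.

\begin{theorem}\label{thm:level}
Let $g\in C(\Ob)$ and $s\in\R$, and let $u_\eps$ solve~\eqref{eq:AC} with data satisfying~\eqref{eq:data}. Then $u_\eps\to\pm1$ locally uniformly in $\{\pm(U-s)>0\}\subset\Ob\times[0,\infty)$. On each compact subset of $\{\pm(U-s)>0,\ t>0\}$ we have $|u_\eps\mp1|\le e^{-c/\eps}$ for some $c>0$ and all small $\eps$.
\end{theorem}

The next statement shows that one cannot allow any $\theta>1$ in~\eqref{A2}.

\begin{proposition}\label{prop:sharp}
Let $\sigma$ satisfy~\eqref{A2} with some $\theta>1$ instead. Suppose that $\sigma(1)=c_0\cos\alpha$ and $\sigma\ge(\cos\alpha)\psi$ for some $\alpha\in(0,\pi)$, and that $\sigma'(r_*)>1-r_*^2$ for some $r_*\in(-1,1)$. Let $\Omega=\{1<|x|<3\}$ and $g(x)=|x|$. Then for every $s\in(1,3)$ there are well-prepared data for which the conclusions of Theorems~\ref{thm:main} and~\ref{thm:level} fail along every subsequence.
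\end{proposition}

\section{Energy convergence}\label{sec:energy}
In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:monotone} from Theorem~\ref{thm:level}. We state the intermediate results first and prove them afterwards.

\subsection{Main steps of the proof and intermediate results}

\subsubsection{Compactness}
We need the following version of Modica's theorem~\cite{Mo}.

\begin{lemma}\label{lem:Gamma}
\emph{i)} If $\sup_\eps E_\eps(v_\eps)<\infty$, then along a subsequence $\psi(v_\eps)\to c_0\chi_F$ in $L^1(\Omega)$ for a set $F$ of finite perimeter. Along any such subsequence, $E(F)\le\liminf E_\eps(v_\eps)$. Moreover, $E$ is lower semicontinuous in $L^1$.

\emph{ii)} If in addition $|v_\eps|\le1$ and $E_\eps(v_\eps)\to E(F)$, then $\psi(v_\eps)\to c_0\chi_F$ strictly in $BV(\Omega)$, and $\sqrt\eps|\nabla v_\eps|-\sqrt{2W(v_\eps)/\eps}\to0$ in $L^2(\Omega)$.

\emph{iii)} Let $F$ have finite perimeter, and let $K_\pm\subset\Ob$ be compact. Suppose that $\chi_F=1$ a.e.\ near $K_+$ and $\chi_F=0$ a.e.\ near $K_-$. Then there are Lipschitz functions $v_\eps\colon\Ob\to[-1,1]$ with $v_\eps=\pm1$ on $K_\pm$, $\psi(v_\eps)\to c_0\chi_F$ in $L^1(\Omega)$, and $E_\eps(v_\eps)\to E(F)$.
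\end{lemma}

Since $\p_t\psi(u_\eps)=\sqrt{2W(u_\eps)}\,\p_tu_\eps$, the Cauchy--Schwarz inequality and~\eqref{eq:diss} give the usual estimate
\begin{align}\label{eq:Holder}
\|\psi(u_\eps(t))-\psi(u_\eps(t'))\|_{L^1(\Omega)}\le C|t-t'|^{1/2},
\end{align}
where $C$ depends only on $\Omega$ and an upper bound for the initial energy.

Let $s\in\Lambda$ be such that $\{U=s\}$ is a null set in space-time. For well-prepared data, Theorem~\ref{thm:level} gives $\psi(u^s_\eps(t))\to c_0\chi_{A_s(t)}$ in $L^1(\Omega)$ for a.e.\ $t$. Hence, by~\eqref{eq:Holder},
\begin{align}\label{eq:tildeA}
\psi(u^s_\eps)\to c_0\chi_{\tilde A_s}\ \text{ in }C([0,T];L^1(\Omega)),\qquad
\{U(\cdot,t)>s\}\subset\tilde A_s(t)\subset\{U(\cdot,t)\ge s\}
\end{align}
for all $T$ and $t$, where the sets $\tilde A_s(t)$ have uniformly bounded perimeter. Inclusions involving sets of finite perimeter are understood up to null sets.

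\subsubsection{The energy minimum between two solutions}
The key observation concerns the least energy of a function lying between a subsolution and a supersolution. This quantity can decrease only through the downward dissipation of the lower function and the upward dissipation of the upper one.

\begin{proposition}\label{prop:obstacle}
Fix $\eps>0$ and $\lambda\ge0$. Let $a,b\in C^1([t_1,t_2];L^2(\Omega))$ take values in $H^1\cap L^\infty$, with $a\le b$. Suppose that at all times and for all $0\le\phi\in H^1(\Omega)$,
\begin{align}\label{eq:subsuper}
\delta E_\eps(a)[\phi]\le\int_\Omega\eps(\lambda-\p_ta)\phi\,dx,\qquad
-\delta E_\eps(b)[\phi]\le\int_\Omega\eps(\lambda+\p_tb)\phi\,dx .
\end{align}
Then $M(t):=\inf\{E_\eps(v):v\in H^1(\Omega),\ a(t)\le v\le b(t)\}$ satisfies
\begin{align}\label{eq:obstacle}
M(t_1)\le M(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega\eps\Big((\p_ta)_-^2+(\p_tb)_+^2+\lambda|\p_ta|+\lambda|\p_tb|\Big)dx\,dt .
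\end{align}
\end{proposition}

No constant in~\eqref{eq:obstacle} degenerates as $\eps\downarrow0$. We use the inequality in the following asymptotic form.

\begin{lemma}\label{lem:sandwich}
Let $u_\eps^-$ and $u_\eps^+$ solve~\eqref{eq:AC}, with bounded initial energies and $\psi(u^\pm_\eps(0))\to c_0\chi_{F^\pm}$ in $L^1(\Omega)$. Suppose that $\Ob\times(0,\infty)=G^-\cup G^+$ with relatively open sets $G^\pm$, and that $|u_\eps^\pm\mp1|=o(\eps^2)$ locally uniformly in $G^\pm$. Then, for every $t>0$,
\begin{align}\label{eq:sandwich}
\inf\{E(F'):F^-\subset F'\subset F^+\}\le\mathcal E_\eps+D^-(u^-_\eps;t)+D^+(u^+_\eps;t)+o(1)
\end{align}
for each of the following choices of $\mathcal E_\eps$:
\begin{enumerate}[(a)]
\item $\mathcal E_\eps=E_\eps(u^-_\eps(t))$ or $\mathcal E_\eps=E_\eps(u^+_\eps(t))$;
\item $\mathcal E_\eps=E(F)$, where $F$ has finite perimeter, $\chi_F=1$ a.e.\ near $\{x:(x,t)\notin G^-\}$, and $\chi_F=0$ a.e.\ near $\{x:(x,t)\notin G^+\}$.
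\end{enumerate}
\end{lemma}

Choice~(a) will show that $D^+$ and $D^-$ are each almost monotone in the level $s$. Away from their countably many jumps, choice~(b) and~\eqref{eq:diss} then bound the limit of the energies by the energy of the limit.

\subsubsection{Passage to the limit in the equation}
The last step is the conditional result of~\cite{HL}, under our assumption on $\sigma$. We prove it with Reshetnyak's theorem, in the manner of Luckhaus and Modica~\cite{LM} and of~\cite{LSi}.

\begin{lemma}\label{lem:BV}
Let $u_\eps$ solve~\eqref{eq:AC}. Suppose that $\psi(u_\eps)\to c_0\chi_A$ in $C([0,T];L^1(\Omega))$ for all $T$, and that $E_\eps(u_\eps(t))\to E(A(t))<\infty$ for $t=0$ and for a.e.\ $t>0$. Then $A$ is a $BV$ solution and satisfies Brakke's inequality.
\end{lemma}

\subsection{Proofs for intermediate results}

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
i) Since $\sigma$ is bounded, compactness is the classical Modica--Mortola statement. Let $X\in C^1_c(\Omega;\R^d)$ and $Y\in C^1(\Ob;\R^d)$ satisfy $|X|+|Y|\le1$, with $Y=\nu$ on $\p\Omega$. The bulk energy density is at least $|\nabla\psi(v_\eps)|\ge X\cdot\nabla\psi(v_\eps)+Y\cdot\nabla\sigma(v_\eps)$. Integration by parts gives
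\[
E_\eps(v_\eps)\ge-\int_\Omega\big(\psi(v_\eps)\nabla\cdot X+\sigma(v_\eps)\nabla\cdot Y\big)dx\to-\int_F\nabla\cdot\big(c_0X+\sigma(1)Y\big)dx .
\]
The supremum of the last expression over $X$ and $Y$ is $E(F)$, as one sees from the Gauss--Green formula by concentrating $Y$ near $\p\Omega$. This proves both lower semicontinuity statements.

ii) The proof of i) only used $|\sigma'|\le\psi'$. It therefore applies to the energies $E_\eps^0$ and $E_\eps^1$ with boundary densities $0$ and $\sigma/\theta$. Since $E_\eps=(1-\theta)E_\eps^0+\theta E_\eps^1$, convergence of $E_\eps(v_\eps)$ forces
\[
E_\eps^0(v_\eps)=\int_\Omega|\nabla\psi(v_\eps)|\,dx+\frac12\int_\Omega\Big(\sqrt\eps|\nabla v_\eps|-\sqrt{2W(v_\eps)/\eps}\Big)^2dx\to c_0\H^{d-1}(\p^*F\cap\Omega).
\]
Both claims follow from the lower semicontinuity of the total variation.

iii) Let $\tilde v_\eps\colon\Ob\to[-1,1]$ be a Lipschitz recovery sequence for $F$ and the Modica--Mortola energy $E_\eps^0$. Choose $r_0>0$ with $\chi_F=1$ a.e.\ in $O=\Omega\cap\{\dist(\cdot,K_+)<2r_0\}$. For $r\in(0,r_0)$ and $2\eps<r_0$ put
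\[
\zeta_r=\min\{1,\,1+(r-\dist(\cdot,K_+))/\eps\}.
\]
The function $\max\{\tilde v_\eps,\zeta_r\}$ equals $1$ on $K_+$ and $\tilde v_\eps$ in $\Omega\setminus O$. Its bulk energy is at most $E^0_\eps(\tilde v_\eps)+\eps^{-1}|\{\tilde v_\eps<\zeta_r<1\}|$. By Fubini's theorem,
\[
\int_0^{r_0}\eps^{-1}|\{\tilde v_\eps<\zeta_r<1\}|\,dr\le\int_O(1-\tilde v_\eps)\,dx\to0 .
\]
So a suitable choice $r=r_\eps$ gives another recovery sequence for $E^0_\eps$. We modify it in the same way near $K_-$ and call the result $v_\eps$. Then $\psi(v_\eps)$ converges strictly. Hence its traces converge in $L^1(\p\Omega)$ by~\cite[Theorem~3.88]{AFP}, and the boundary energies converge as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstacle}]
We have $W''\ge-2$, and $\sigma'$ is Lipschitz. Together with the trace inequality $\|\phi\|^2_{L^2(\p\Omega)}\le\delta\|\nabla\phi\|_{L^2}^2+C_\delta\|\phi\|_{L^2}^2$, this yields
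\begin{align}\label{eq:semiconvex}
E_\eps(\tilde v)-E_\eps(v)\le\delta E_\eps(\tilde v)[\tilde v-v]+C_\eps\|\tilde v-v\|_{L^2(\Omega)}^2\quad\text{for }v,\tilde v\in H^1\cap L^\infty .
\end{align}
Let $t<t'$, and let $v$ be a competitor for $M(t')$. Set
\[
\phi_a=(a(t)-v)_+\le(a(t)-a(t'))_+,\qquad\phi_b=(v-b(t))_+\le(b(t')-b(t))_+ .
\]
Then $\tilde v=v+\phi_a-\phi_b$ is a competitor for $M(t)$.

On $\{\phi_a>0\}$, the functions $\tilde v$ and $a(t)$ agree, and so do their gradients a.e. Their traces agree where the trace of $\phi_a$ is positive. Since $\nabla\phi_a=0$ a.e.\ on $\{\phi_a=0\}$, we obtain $\delta E_\eps(\tilde v)[\phi_a]=\delta E_\eps(a(t))[\phi_a]$. Likewise, $\delta E_\eps(\tilde v)[\phi_b]=\delta E_\eps(b(t))[\phi_b]$. Inserting~\eqref{eq:subsuper} into~\eqref{eq:semiconvex} and taking the infimum over $v$, we find
\begin{align*}
M(t)-M(t')\le{}&\int_\Omega\eps\big(\lambda+(\p_ta(t))_-\big)(a(t)-a(t'))_+\,dx\\
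&+\int_\Omega\eps\big(\lambda+(\p_tb(t))_+\big)(b(t')-b(t))_+\,dx+C(t'-t)^2,
\end{align*}
where $C$ depends on $\eps$, $a$ and $b$. We sum this over a partition of $[t_1,t_2]$ and let the mesh size tend to zero, with $\eps$ fixed. The quadratic errors disappear. The difference quotients of $a$ and $b$ converge in $L^2(\Omega)$, uniformly in time, and~\eqref{eq:obstacle} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Here and below, $\sd\in C^\infty(\R^d)$ is a fixed $1$-Lipschitz function that is positive in $\Omega$ and equals the signed distance to $\p\Omega$ near $\p\Omega$. Let $L>0$ be a Lipschitz constant for $\sigma'$, and define
\[
\eta=\eps^2\big(1+e^{-2L\sd/\eps}\big),\qquad a=u^-_\eps-\eta,\qquad b=u^+_\eps+\eta .
\]
In $\Omega$ we have $\eps^2\le\eta\le2\eps^2$, $|\nabla\eta|\le C\eps$ and $|\Delta\eta|\le C$. On $\p\Omega$ we have $\eps\p_\nu\eta=-L\eta$. Thus, for $\phi\ge0$,
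\begin{align*}
\big(\delta E_\eps(b)-\delta E_\eps(u^+_\eps)\big)[\phi]
={}&\int_\Omega\Big(-\eps\Delta\eta+\frac{W'(b)-W'(u^+_\eps)}\eps\Big)\phi\,dx\\
&+\int_{\p\Omega}\big(L\eta+\sigma'(b)-\sigma'(u^+_\eps)\big)\phi\,d\H^{d-1}\ge-C\eps\int_\Omega\phi\,dx .
\end{align*}
The computation for $a$ is symmetric. So~\eqref{eq:subsuper} holds with $\lambda$ independent of $\eps$.

We always have $a\le1$ and $b\ge-1$. For small $\eps$, we also have $a\le-1$ on any given compact subset of $G^-$, and $b\ge1$ on any given compact subset of $G^+$. For $t_1>0$, the set $\Ob\times[t_1,t]$ is a union of two such compact sets. Hence there are times $t_\eps\downarrow0$ with $a\le b$ on $\Ob\times[t_\eps,t]$. By~\eqref{eq:diss}, the terms of~\eqref{eq:obstacle} that contain $\lambda$ are $O(\sqrt\eps)$. Therefore
\[
M(t_\eps)\le M(t)+D^-(u^-_\eps;t)+D^+(u^+_\eps;t)+o(1).
\]

The bounds on $\eta$ give $E_\eps(a)=E_\eps(u^-_\eps)+o(1)$ and $E_\eps(b)=E_\eps(u^+_\eps)+o(1)$, uniformly in time. In particular, almost minimizers for $M(t_\eps)$ have bounded energy. By~\eqref{eq:Holder}, $\psi(a(t_\eps))\to c_0\chi_{F^-}$ and $\psi(b(t_\eps))\to c_0\chi_{F^+}$ in $L^1$. Lemma~\ref{lem:Gamma}~i) now shows that $\liminf M(t_\eps)$ is at least the left-hand side of~\eqref{eq:sandwich}.

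It remains to show $M(t)\le\mathcal E_\eps+o(1)$. In case~(a) we use the competitors $a(t)$ and $b(t)$. In case~(b), let $K_\pm$ be small compact neighbourhoods in $\Ob$ of $\{x:(x,t)\notin G^\mp\}$, and let $v_\eps$ be given by Lemma~\ref{lem:Gamma}~iii). On $K_+$ we have $a(t)\le1=v_\eps$. Outside $K_+$ we have $a(t)\le-1\le v_\eps$ for small $\eps$. In the same way $v_\eps\le b(t)$, so $v_\eps$ is a competitor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BV}]
Write $\psi_\eps=\psi(u_\eps)$ and $w_\eps=\sqrt{2W(u_\eps)/\eps}$. Let $\nu_\eps$ be a unit vector field with $\nabla u_\eps=|\nabla u_\eps|\nu_\eps$. We apply Lemma~\ref{lem:Gamma}~ii) for a.e.\ $t$, together with Reshetnyak's continuity theorem and the continuity of traces under strict convergence~\cite[Theorems~2.39 and~3.88]{AFP}. For every $f\in C(\Ob\times\mathbb S^{d-1})$ this gives
\begin{equation}\label{eq:Resh}
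\begin{gathered}
\int_\Omega f(x,\nu_\eps)\,e_\eps\,dx\to c_0\int_{\p^*A(t)\cap\Omega}f(x,\nu_A)\,d\H^{d-1},\\
\sigma(u_\eps)\to\sigma(1)\chi_{\p^*A(t)}\quad\text{in }L^1(\p\Omega),
\end{gathered}
\end{equation}
where $e_\eps$ is any of $|\nabla\psi_\eps|$, $\eps|\nabla u_\eps|^2$ and $w_\eps^2$. By dominated convergence, these limits may be integrated in time.

For $\zeta\in C^1(\Ob\times[0,T])$, the integral $\int_0^T\!\int_\Omega\zeta\,\p_t\psi_\eps$ converges to the left-hand side of~\eqref{eq:vel}. Since $\p_t\psi_\eps=w_\eps\sqrt\eps\,\p_tu_\eps$, the limit is bounded by $C\|\zeta\|_{L^2(\mu)}$, with $C$ independent of $T$. The Riesz theorem gives $V\in L^2(\mu)$ satisfying~\eqref{eq:vel}. As $\p_t\psi_\eps$ is bounded in $L^1$ on bounded time intervals, we have $\iint\zeta\,\p_t\psi_\eps\to\int\zeta V\,d\mu$ on every such interval and for all continuous $\zeta$.

For continuous $\phi\ge0$, pass to the limit in $\iint\phi\,\eps(\p_tu_\eps)^2\ge\iint\phi\,(2\zeta\p_t\psi_\eps-\zeta^2w_\eps^2)$, and then let $\zeta\to V$ in $L^2(\mu)$. This gives
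\begin{align}\label{eq:Vlsc}
\liminf_{\eps\downarrow0}\iint\phi\,\eps(\p_tu_\eps)^2\,dx\,dt\ge\int\phi V^2\,d\mu .
\end{align}
For a continuous vector field $\xi$,~\eqref{eq:Resh} yields $\iint|\sqrt\eps\nabla u_\eps-w_\eps\xi|^2\to\int|\nu_A-\xi|^2d\mu$. Letting $\xi\to\nu_A$ in $L^2(\mu)$, we obtain for every continuous $B$
\begin{align}\label{eq:flux}
\iint\eps\,\p_tu_\eps\,B\cdot\nabla u_\eps\,dx\,dt\to\int VB\cdot\nu_A\,d\mu .
\end{align}

If $B$ is $C^1$ and tangential, testing~\eqref{eq:AC} with $B\cdot\nabla u_\eps$ gives, as in~\cite{HL},
\begin{multline*}
\int_\Omega\Big(\tfrac12\big(\eps|\nabla u_\eps|^2+w_\eps^2\big)I_d-\eps\nabla u_\eps\otimes\nabla u_\eps\Big):\nabla B\,dx\\
+\int_{\p\Omega}\sigma(u_\eps)(I_d-\nu\otimes\nu):\nabla B\,d\H^{d-1}=\int_\Omega\eps\,\p_tu_\eps\,B\cdot\nabla u_\eps\,dx .
\end{multline*}
With~\eqref{eq:Resh} and~\eqref{eq:flux}, this proves~\eqref{eq:motion}. The dissipation inequality follows from~\eqref{eq:diss},~\eqref{eq:Vlsc} and Lemma~\ref{lem:Gamma}~i). Finally, testing with $\phi\,\p_tu_\eps$ gives
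\[
\frac d{dt}E_\eps(u_\eps;\phi)=E_\eps(u_\eps;\p_t\phi)-\int_\Omega\big(\phi\,\eps(\p_tu_\eps)^2+\eps\,\p_tu_\eps\nabla\phi\cdot\nabla u_\eps\big)dx .
\]
Integrating in time and using~\eqref{eq:Resh}--\eqref{eq:flux}, we get~\eqref{eq:Brakke}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
There are only countably many levels for which $\{U=s\}$ has positive space-time measure. We put them into $N$ and remove them from $\Lambda$, so that~\eqref{eq:tildeA} holds for all $s\in\Lambda$. Write $e(s)=E(\{g>s\})$.

\emph{Step 1: Countably many classes of levels.} For an interval $I=(p,p')$ with rational endpoints and a rational $\delta>0$, define
\begin{gather*}
m(I)=\inf\{E(F):\{g\ge p'\}\subset F\subset\{g>p\}\},\\
\Lambda_{I,\delta}=\{s\in\Lambda\cap I:e(s)\le m(I)+\delta\}.
\end{gather*}
If $I$ shrinks to $s\in\Lambda$, all competitors for $m(I)$ converge to $\{g>s\}$ in $L^1$. By lower semicontinuity, $\liminf m(I)\ge e(s)$. Hence, for each fixed $\delta$, the classes $\Lambda_{I,\delta}$ cover $\Lambda$.

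Choose a countable dense subset $Z_{I,\delta}$ of each class. By a diagonal argument, we pass to a subsequence along which
\[
f^\pm(z,t):=\lim_{\eps\downarrow0}D^\pm(u^z_\eps;t)
\]
exists for all $z$ in these subsets and all rational $t>0$. For each class and each rational $t>0$, the functions
\begin{align*}
h^+(s,t)&=\inf\{f^+(z,t):z\in Z_{I,\delta},\ z<s\},\\
h^-(s,t)&=\inf\{f^-(z,t):z\in Z_{I,\delta},\ z>s\}
\end{align*}
are monotone in $s\in\R$, with values in $[0,\infty]$. We add their discontinuity points to $N$. We also add those points of each class that are isolated in the class from the left or from the right. The set $N$ remains countable.

\emph{Step 2: Almost monotonicity.} Let $s_2<s_1$ lie in the same class $\Lambda_{I,\delta}$. By Theorem~\ref{thm:level}, Lemma~\ref{lem:sandwich} applies to
\[
u^-_\eps=u^{s_1}_\eps,\quad G^-=\{U<s_1\},\qquad u^+_\eps=u^{s_2}_\eps,\quad G^+=\{U>s_2\}.
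\]
The left-hand side of~\eqref{eq:sandwich} is at least $m(I)\ge\max\{e(s_1),e(s_2)\}-\delta$. We insert the two choices in~(a) and use~\eqref{eq:diss}. This gives
\begin{equation}\label{eq:mono}
\begin{aligned}
D^+(u^{s_1}_\eps;t)&\le D^+(u^{s_2}_\eps;t)+\delta+o(1),\\
D^-(u^{s_2}_\eps;t)&\le D^-(u^{s_1}_\eps;t)+\delta+o(1).
\end{aligned}
\end{equation}
Now let $s\in\Lambda_{I,\delta}\setminus N$, and let $t>0$ be rational. For every $s'>s$ there is $z\in Z_{I,\delta}\cap(s,s')$. By~\eqref{eq:mono},
\[
\liminf_{\eps\downarrow0}D^+(u^s_\eps;t)\ge f^+(z,t)-\delta\ge h^+(s',t)-\delta .
\]
We let $s'\downarrow s$ and use the continuity of $h^+$ at $s$. Arguing in the same way from the left for $D^-$, we obtain
\begin{align}\label{eq:lowerD}
\liminf_{\eps\downarrow0}D^\pm(u^s_\eps;t)\ge h^\pm(s,t)-\delta .
\end{align}

\emph{Step 3: Convergence of the phases.} Let $s\in\Lambda_{I,\delta}\setminus N$, and let $s_2\uparrow s$ and $s_1\downarrow s$ within the class. Since $e$ is bounded on the class,~\eqref{eq:Holder} shows that the functions $t\mapsto|\tilde A_{s_2}(t)|-|\tilde A_{s_1}(t)|$ are equicontinuous. They converge pointwise to $|\{U(\cdot,t)=s\}|$. This function is therefore continuous. It vanishes for a.e.\ $t$, hence for all $t$. So $\tilde A_s(t)=A_s(t)$ for all $t$, which proves~i).

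\emph{Step 4: Convergence of the energies.} Let $s\in\Lambda\setminus N$ and $0<t\le t'$ with $t'$ rational. Given $\delta$, choose a class $\Lambda_{I,\delta}$ containing $s$. For $s_2<s<s_1$ with $s_1,s_2\in Z_{I,\delta}$, the set $F=A_s(t)$ is allowed in Lemma~\ref{lem:sandwich}~(b). Since $D^\pm$ is nondecreasing in time,
\[
e(s)-\delta\le m(I)\le E(A_s(t))+f^-(s_1,t')+f^+(s_2,t').
\]
Take the infimum over $s_1$ and $s_2$, and use~\eqref{eq:lowerD} and~\eqref{eq:diss}. The result is
\[
e(s)-\delta\le E(A_s(t))+e(s)-\bar e(t')+2\delta,\qquad\bar e(t'):=\limsup_{\eps\downarrow0}E_\eps(u^s_\eps(t')).
\]
As $\delta$ is arbitrary, $\bar e(t')\le E(A_s(t))$. The function $\bar e$ is nonincreasing on $[0,\infty)$. At each of its continuity points $t>0$ we let $t'\downarrow t$ and obtain $\bar e(t)\le E(A_s(t))$. Together with Lemma~\ref{lem:Gamma}~i) and dominated convergence, this proves~ii). Assertion~iii) follows from Lemma~\ref{lem:BV}.\qed

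\subsection{Proof of Theorem~\ref{thm:monotone}}
Here time shifts take the place of neighbouring levels. Assume~\eqref{eq:inward} and fix a small $h>0$. By compactness, there is $\delta>0$ with $U(\cdot,h)\le s-\delta$ on $\{g\le s+\delta\}$. For large $k$, the function $\Phi(r)=s-\delta+\frac\delta2e^{k(r-s)}$ satisfies $U(\cdot,h)\le\Phi(g)$. Since $\Phi(U)$ solves~\eqref{eq:LS} with datum $\Phi(g)$, comparison gives $U(\cdot,t+h)\le\Phi(U(\cdot,t))$. As $\Phi(s)<s$,
\begin{align}\label{eq:nested}
U(x,t)\le s\quad\Longrightarrow\quad U(x,t+h)<s .
\end{align}
By iteration this holds for all $h>0$. The sets $\{U(\cdot,t)=s\}$ are thus pairwise disjoint, so~\eqref{eq:tildeA} applies. For $0<h<t$, the set $\{U(\cdot,t)=s\}$ is contained in $\tilde A_s(t-h)\setminus\tilde A_s(t+h)$. It is therefore a null set. This proves~i), and shows that the conclusions are unaffected by exchanging the phases.

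For $0<h<t$, we apply Lemma~\ref{lem:sandwich} at time $t-h$ to $u_\eps^-=u_\eps(\cdot+2h)$ and $u_\eps^+=u_\eps$, with $G^-=\{U(\cdot,\cdot+2h)<s\}$ and $G^+=\{U>s\}$. By~\eqref{eq:nested}, these sets cover $\Ob\times(0,\infty)$, and $F=A_s(t)$ is allowed in~(b). The two dissipation terms together are at most the total dissipation of $u_\eps$ up to time $t+h$. With $\bar e(t)=\limsup_{\eps\downarrow0}E_\eps(u_\eps(t))$, we get
\[
\inf\{E(F):A_s(2h)\subset F\subset A_s(0)\}\le E(A_s(t))+E(A_s(0))-\bar e(t+h).
\]
As $h\downarrow0$, the left-hand side tends to $E(A_s(0))$ by lower semicontinuity. Hence $\bar e(t)\le E(A_s(t))$ at all continuity points of $\bar e$. We conclude as before.\qed

\section{Convergence to the level-set flow}\label{sec:level}
This section proves Theorem~\ref{thm:level} and Proposition~\ref{prop:sharp}. Given solutions $u_\eps$ of~\eqref{eq:AC}, let $G$ be the set of points of $\Ob\times[0,\infty)$ that have a relative neighbourhood on which $u_\eps\to1$ uniformly. The set $G$ is relatively open, and our aim is to show that $\chi_G$ is a supersolution of~\eqref{eq:LS}.

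\subsection{Main steps of the proof and intermediate results}

\subsubsection{Stability of the pure phase}
Put $k=1+\theta\in(2\theta,2)$ and $\gamma=(4-k^2)/3$. Fix $K$ so large that $k':=kK/(1+K)>2\theta$. With $\sd$ as in the proof of Lemma~\ref{lem:sandwich}, let $\omega=1+Ke^{-k\sd/\eps}$. For small $\eps$, we have
\begin{align}\label{eq:weight}
\eps^2\Delta p\le(4-2\gamma)p\quad\text{in }\Omega
\end{align}
for $p=1$ and $p=e^{-k\sd/\eps}$, and hence for their positive combinations. Moreover, $1\le\omega\le1+K$ and $\eps|\nabla\omega|\le2\omega$ in $\Omega$, and $\eps\p_\nu\omega=-k'\omega$ on $\p\Omega$.

\begin{lemma}\label{lem:decay}
There are $\delta_0,c,C>0$ such that the following holds for small $\eps$. Let $x_0\in\Ob$, $r>0$ and $\delta\in(0,\delta_0]$. If $u_\eps(\cdot,t_1)\ge1-\delta$ on $B_r(x_0)\cap\Ob$, then
\[
1-u_\eps(x_0,t_1+t)\le C\big(\delta e^{-ct/\eps^2}+e^{-cr/\eps}\big)\quad\text{for }0\le t\le c\eps r .
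\]
The same holds for solutions in a half-space with values in $[-1,1]$, for every $\eps>0$.
\end{lemma}

In particular, suppose that $u_\eps\ge1-\delta_0$ for all small $\eps$ on a relatively open set $O\subset\Ob\times(0,\infty)$. Then $O\subset G$, and $1-u_\eps$ is exponentially small in $1/\eps$ on compact subsets of $O$. The latter therefore holds on all compact subsets of $G\cap\{t>0\}$.

\subsubsection{Explicit barriers}
As in~\cite{ESS}, we build barriers from the profile $q=\tanh$ and a distance function. We call a smooth function $\ub$ a \emph{strict subsolution} if
\[
\mathcal L\ub:=\eps^2(\p_t-\Delta)\ub+W'(\ub)<0\ \text{ in }\Omega,\qquad
\mathcal N\ub:=\eps\p_\nu\ub-\sigma'(\ub)>0\ \text{ on }\p\Omega .
\]
At a point where a smooth function first touches $u_\eps$ from below, the corresponding inequality must fail.

\begin{lemma}\label{lem:barrier}
Let $Q\subset\Ob\times\R$ be compact, and let $\rho$ be smooth near $Q$. Suppose that near $Q\cap\{\rho=0\}$ we have $|\nabla\rho|=1$ and $\p_t\rho<\Delta\rho$, as well as $\p_\nu\rho>\theta$ at points of $\p\Omega$. Then there is $\beta>0$ such that $\ub=q(\rho/\eps)-\beta\eps\omega$ is a strict subsolution on $Q$ for small $\eps$.
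\end{lemma}

\begin{lemma}\label{lem:persist}
For $x_0\in\Ob$ and $r>0$ there is $r'>0$ with the following property. If $t_1\ge0$ and $u_\eps(\cdot,t_1)\to1$ uniformly on $B_r(x_0)\cap\Ob$, then $u_\eps\to1$ uniformly on $(B_{r'}(x_0)\cap\Ob)\times[t_1,t_1+r']$.
\end{lemma}

\subsubsection{Young's angle}
Lemma~\ref{lem:barrier} requires $\p_\nu\rho>\theta$, whereas the limit problem only provides $\p_\nu\rho>\cos\alpha$. The following Liouville theorem closes this gap.

\begin{proposition}\label{prop:Liouville}
Let $n$ be a unit vector with $\cos\alpha<n_d<1$. Let $w$ solve~\eqref{eq:AC} with $\eps=1$ in $\{y_d>0\}\times(-\infty,0]$, with $|w|\le1$. Suppose that, for some constant $C$, we have $w\ge1-\delta_0$ on $\{n\cdot y\ge C\}$ at all times. Then $w\equiv1$.
\end{proposition}

\begin{proposition}\label{prop:touch}
Let $\varphi$ be smooth near $(x_0,t_0)\in\Ob\times(0,\infty)$. Suppose that at this point $\varphi=0$ and $\nabla\varphi\ne0$, and that both~\eqref{eq:visc1} and~\eqref{eq:visc2} fail. If $\{\varphi>0\}\subset G$ in a relative neighbourhood of $(x_0,t_0)$, then $(x_0,t_0)\in G$.
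\end{proposition}

\subsection{Proofs for intermediate results}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
We may take $t_1=0$. The function $f=1-u_\eps\in[0,2]$ satisfies $\eps^2(\p_t-\Delta)f+4f\le6f^2$ in $\Omega$ and $\eps\p_\nu f\ge-2\theta f$ on $\p\Omega$. Fix $0<\lambda<k'-2\theta$ and $\delta_0=\gamma/(12(1+K))$. Set $P=\omega(P_1+P_2)$, where
\[
P_1=\delta e^{-\gamma t/\eps^2},\qquad
P_2=3\exp\Big(\frac\lambda\eps\big(\sqrt{|x-x_0|^2+\eps^2}-r\big)+\frac{K't}{\eps^2}\Big).
\]
For a sufficiently large constant $K'$,~\eqref{eq:weight} gives
\[
\eps^2(\p_t-\Delta)P+4P\ge\gamma\omega P_1+25\omega P_2\ \text{ in }\Omega,\qquad\eps\p_\nu P<-2\theta P\ \text{ on }\p\Omega .
\]
We have $P>f$ at $t=0$, and $P>2$ outside $B_r(x_0)$. A first contact between $P$ and $f$ cannot occur on $\p\Omega$. At a first contact in $\Omega$, we would have $P\le2$ and $\gamma\omega P_1+25\omega P_2\le6P^2$. This implies $P\ge\gamma/6\ge2\omega P_1$, hence $\omega P_2\ge P/2$. Then $25P/2\le6P^2\le12P$, which is absurd. Thus $f<P$, and evaluating at $x_0$ proves the claim. In a half-space we take $\sd=x_d$, and~\eqref{eq:weight} holds for every $\eps$.
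\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
We first record a general computation. Let $\ub=q(z)-p$, where $z$ is smooth and $p=p(x)$ satisfies~\eqref{eq:weight} and $0<6p\le\gamma$. We have $q'=1-q^2$, $q''=W'(q)$ and $|q''|\le2q'$. Moreover,
\[
W'(q-p)-W'(q)\le(-4+6q'+6p)p,\qquad\sigma'(q-p)\le\theta(q'+2p).
\]
It follows that
\begin{align}
\label{eq:Lu}\mathcal L\ub&\le q'(z)\Big(\eps^2(\p_t-\Delta)z+2\big|\eps^2|\nabla z|^2-1\big|+6p\Big)-\gamma p,\\
\label{eq:Nu}\mathcal N\ub&\ge q'(z)(\eps\p_\nu z-\theta)-\eps\p_\nu p-2\theta p .
\end{align}
Now take $z=\rho/\eps$ and $p=\beta\eps\omega$, so that $-\eps\p_\nu p-2\theta p=(k'-2\theta)p$. For some $\lambda>0$, the hypotheses hold on $Q\cap\{|\rho|\le\lambda\}$, with $\p_t\rho-\Delta\rho\le-\lambda$. Both inequalities follow on this set if $6\beta(1+K)\le\lambda$. On the rest of $Q$, the terms containing $q'(z)$ are exponentially small, while $p\ge\beta\eps$.
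\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
Let $R<r/6$ be small, and fix $\lambda\in(\theta,1)$. If $x_0\in\Omega$, put $y_0=x_0$ and require $B_{2R}(x_0)\subset\Omega$. Otherwise put $y_0=x_0+\lambda R\nu(x_0)$. Let $j$ be smooth, nondecreasing and constant near $0$, with $j(\tau)=\tau$ for $\tau\ge R/2$. Define
\[
\rho(x,t)=R-j(|x-y_0|)-\frac{2d}R(t-t_1).
\]
Then $\rho(x_0,t_1)>0$. On $\p\Omega\cap\{\rho(\cdot,t_1)=0\}$ we have $\p_\nu\rho=\lambda+O(R)>\theta$. So Lemma~\ref{lem:barrier} applies on $\Ob\times[t_1,t_1+r']$ for a small $r'$ independent of $t_1$.

Put $t_\eps=t_1+c\eps r/2$. By Lemma~\ref{lem:decay}, $u_\eps\to1$ uniformly on $(B_{r/2}(x_0)\cap\Ob)\times[t_1,t_\eps]$, and $1-u_\eps(\cdot,t_\eps)$ is exponentially small on this ball. Outside the ball we have $\ub<-1$. Hence $\ub<u_\eps$ on $\Ob$ at time $t_\eps$, and this persists up to time $t_1+r'$. Decreasing $r'$ finishes the proof.
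\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Liouville}]
After a rigid motion of the half-space, we have $C=0$ and $n=n_1e_1+n_de_d$ with $n_1>0$. Let $\mathcal U$ be the class of all solutions satisfying these normalized hypotheses. It is compact under locally uniform convergence. It is invariant under backward time shifts and under translations in $y_2,\dots,y_{d-1}$. Hence
\[
\underline w(y_1,y_d):=\min_{w\in\mathcal U}w(y_1e_1+y_de_d,0)
\]
is continuous, and it is a lower bound for every $w\in\mathcal U$ at all times. From now on we work in the plane of $y=(y_1,y_d)$. Lemma~\ref{lem:decay} with $r=n\cdot y$ gives
\begin{align}\label{eq:expdecay}
1-\underline w(y)\le Ce^{-c\,n\cdot y}\quad\text{for }n\cdot y>0 .
\end{align}
It suffices to show $\underline w(0)=1$. Indeed, since $\sigma'(1)=0$, Hopf's lemma and the strong maximum principle then give $w\equiv1$.

\emph{Step 1: A stationary barrier.} Since $n_d/n_1>\cot\alpha$, we can choose $a$ with $-n_d/n_1<a<-\cot\alpha$. Let
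\[
\ell(y)=(y_1-a)\sin\alpha+(y_d-1)\cos\alpha,\qquad D=(-L,L)\times(0,1).
\]
The line $\{\ell=0\}$ joins $(a,1)$ to $(a+\cot\alpha,0)$. Let $S$ be the union of the closed left, top and right sides of $D$. For large $L$, this segment stays away from the lateral sides, and $n\cdot y>0$ on $S\cap\{\ell\ge0\}$. Hence there is $h>0$ such that every point of $S$ satisfies $\ell\le-h$ or $n\cdot y\ge h$.

Let $v_\eps$ minimize
\[
J_\eps(v)=\int_D\Big(\frac\eps2|\nabla v|^2+\frac1\eps W(v)\Big)dy+\int_{-L}^L\sigma(v(y_1,0))\,dy_1
\]
subject to $v=q(\ell/\eps)-\eps$ on $S$. By truncation we may assume $-2\le v_\eps\le1$. By elliptic regularity, $v_\eps$ is continuous on $\overline D$ and is a classical stationary solution of~\eqref{eq:AC} away from $S$. The strong maximum principle and Hopf's lemma give $\max_{\overline D}v_\eps<1$. Using $q(\ell/\eps)-\eps$ as a competitor, we find
\begin{align}\label{eq:upper}
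\limsup_{\eps\downarrow0}J_\eps(v_\eps)\le\frac{c_0}{\sin\alpha}+\sigma(1)(L-a-\cot\alpha)=c_0\big(\sin\alpha+(L-a)\cos\alpha\big).
\end{align}

\emph{Step 2: Sliding.} We use the sliding method~\cite{BN} to show that, for small $\eps$,
\begin{align}\label{eq:slide}
\underline w\big((y+\lambda e_1)/\eps\big)>v_\eps(y)\quad\text{for all }y\in\overline D\text{ and }\lambda\ge0 .
\end{align}
On $S$ this holds because $v_\eps<-1$ where $\ell\le-h$, and because of~\eqref{eq:expdecay} and $v_\eps\le1-\eps$ where $n\cdot y\ge h$. By~\eqref{eq:expdecay}, it holds on all of $\overline D$ for large $\lambda$.

If~\eqref{eq:slide} fails, take the largest $\lambda$ for which it does. Then the weak inequality holds, with equality at some point of $\overline D\setminus S$. Choose $w\in\mathcal U$ attaining the minimum there. The difference between the shifted and rescaled $w$ and $v_\eps$ is a nonnegative solution of a linear parabolic equation with bounded coefficients. It vanishes at the contact point at time $0$. If that point lies on the bottom side, its normal derivative vanishes too, since both functions satisfy the same Robin condition. By the strong maximum principle and Hopf's lemma, the difference vanishes identically. This contradicts the strict inequality on $S$.

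\emph{Step 3: A lower bound for the energy.} Suppose that $r_0:=\underline w(0)<1$. Taking $\lambda=-y_1$ in~\eqref{eq:slide} gives
\begin{align}\label{eq:pinned}
v_\eps(y_1,0)\le r_0\quad\text{for }-L\le y_1\le0 .
\end{align}
Let $j\colon\R\to[0,1]$ be smooth, with $j=0$ on $(-\infty,r_0]$, $j(1)=1$, and $j'$ compactly supported in $(r_0,1)$. For small $\kappa>0$, the function $f=\sigma+\kappa c_0j$ satisfies $|f'|\le\psi'$, by~\eqref{A2}. Define $\alpha'\in(0,\pi)$ by $\cos\alpha'=\cos\alpha+\kappa$. For $\delta\in(0,1)$, put $\eta(y_d)=(1-y_d/\delta)_+$ and
\[
\Xi=(1-\eta)\,\psi(v_\eps)\,(\sin\alpha',\cos\alpha')+\eta\,f(v_\eps)\,(0,1).
\]
Then
\[
\nabla\cdot\Xi\le|\nabla\psi(v_\eps)|+\eta'\big(f(v_\eps)-(\cos\alpha')\psi(v_\eps)\big).
\]
The last term tends to zero in $L^1(D)$, because $f-(\cos\alpha')\psi$ vanishes at $\pm1$ and $\int_DW(v_\eps)\,dy\le C\eps$. The outward flux of $\Xi$ through $S$ converges to $c_0\big((1-\frac\delta2)\sin\alpha'+(L-a)\cos\alpha'\big)$. By~\eqref{eq:pinned}, the integral of $f(v_\eps)-\sigma(v_\eps)$ over the bottom side is at most $\kappa c_0L$. We apply the divergence theorem, and let first $\eps$ and then $\delta$ tend to zero. This gives
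\[
\liminf_{\eps\downarrow0}J_\eps(v_\eps)\ge c_0\big(\sin\alpha'+(L-a)\cos\alpha'-\kappa L\big).
\]
Comparing with~\eqref{eq:upper}, we get
\[
0\ge\sin\alpha'-\sin\alpha-\kappa a=-\kappa(\cot\alpha+a)+O(\kappa^2).
\]
Since $a<-\cot\alpha$, this is false for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:touch}]
\emph{Step 1: Localization.} After subtracting $|x-x_0|^4+|t-t_0|^2$ from $\varphi$, we may assume that locally $\{\varphi\ge0\}\setminus\{(x_0,t_0)\}\subset G$. Let $\rho_0(\cdot,t)$ be the signed distance in $\R^d$ to $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. Let $n=\nabla\rho_0(x_0,t_0)$. For small $r>0$, put
\[
C_r=\overline{B_r(x_0)}\times[t_0-r,t_0+r],\qquad Q=C_r\cap(\Ob\times\R),\qquad\Gamma=Q\cap\p C_r .
\]
Since~\eqref{eq:visc1} fails, $\p_t\rho_0-\Delta\rho_0\le-\lambda$ on $Q$ for some $\lambda>0$. By compactness, there is $h\in(0,r)$ such that $\rho:=\rho_0+h$ satisfies
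\begin{align}\label{eq:Gamma}
\Gamma\cap\{\rho\ge-h\}\subset G .
\end{align}
We will use barriers $\ub=q(\rho/\eps+O(1))-p$ with $\beta\eps\le p\le\delta_0/2+o(1)$. For small $\eps$, any such function satisfies $\ub<u_\eps$ on $\Gamma$. Indeed, $\ub<-1$ where $\rho\le-h$, and on the rest of $\Gamma$ the function $1-u_\eps$ is exponentially small.

It suffices to prove $\ub<u_\eps$ on $Q$ for small $\eps$. Since $\rho(x_0,t_0)=h>0$, this gives $u_\eps\ge1-\delta_0$ near $(x_0,t_0)$, and hence $(x_0,t_0)\in G$.

If $x_0\in\Omega$, or if $n\cdot\nu(x_0)>\theta$, then Lemma~\ref{lem:barrier} provides such a barrier for small $r$. Since~\eqref{eq:visc2} fails, the remaining case is $x_0\in\p\Omega$ with $\cos\alpha<n\cdot\nu(x_0)\le\theta$.

\emph{Step 2: A barrier bent near the wall.} Let $\zeta=\sd(x-\rho\nabla\rho)$. Since $|\nabla\rho|=1$, we have $\nabla\zeta\cdot\nabla\rho=0$ and $|\zeta-\sd|\le|\rho|$. For small $r$, the gradient $\nabla\zeta$ is close to $(I_d-n\otimes n)\nu(x_0)\ne0$ on $Q$. Let $\Phi$ be a smooth bounded function on $\R$ with bounded derivatives and $\Phi(X)=e^{-X/2}$ for $X\ge0$. We use the variables $X=\zeta/\eps$, $Y=\sd/\eps$ and $Z=\rho/\eps$, so that $|X-Y|\le|Z|$. Set
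\[
\ub=q(z)-p,\qquad z=Z+\Phi(X),\qquad p=\beta\eps+\kappa e^{-kY},
\]
where $\beta=\lambda/6$ and $\kappa=\delta_0/2\le\gamma/24$. Then $q'(z)\le Ce^{-2|Z|}$. By~\eqref{eq:Lu} and~\eqref{eq:Nu},
\begin{gather*}
\mathcal L\ub\le q'(z)\mathcal B-\gamma\kappa e^{-kY},\qquad
\mathcal B:=C\eps|\Phi'|-\big(\Phi''-2(\Phi')^2\big)|\nabla\zeta|^2+6\kappa e^{-kY},\\
\mathcal N\ub\ge-Cq'(z)+(k-2\theta)\kappa-2\beta\eps .
\end{gather*}
We claim that, for small $\eps$, the strict subsolution property can fail only where
\begin{align}\label{eq:core}
Y+|Z|\le C .
\end{align}
On $\p\Omega$ this follows from the bound on $\mathcal N\ub$. At an interior point of failure we have $q'(z)\mathcal B\ge\gamma\kappa e^{-kY}$. The function $\mathcal B$ is bounded, and there are $X_0,c>0$ such that $\mathcal B\le-ce^{-X/2}+6\kappa e^{-kY}$ for $X\ge X_0$.

If $X\ge X_0$, then $6q'(z)\ge\gamma$, so $|Z|\le C$. Now $\mathcal B>0$ gives $ce^{-(Y+C)/2}\le6\kappa e^{-kY}$, which bounds $Y$ because $k>1/2$. If $X<X_0$, then $Y\le X_0+|Z|$, and hence $Ce^{-2|Z|}\ge e^{-k(X_0+|Z|)}$. Since $k<2$, this bounds $|Z|$ and then $Y$. This proves the claim.

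\emph{Step 3: Blow-up.} Suppose that, along a sequence $\eps\downarrow0$, the function $\ub$ touches $u_\eps$ for the first time at $(x_\eps,t_\eps)\in Q\setminus\Gamma$. Then~\eqref{eq:core} holds there, so $u_\eps(x_\eps,t_\eps)\le q(C)<1$. Along a subsequence, $(x_\eps,t_\eps)\to(\bar x,\bar t)$, where $\bar x\in\p\Omega$, $\rho(\bar x,\bar t)=0$ and $(\bar x,\bar t)\notin G$. By~\eqref{eq:Gamma}, $(\bar x,\bar t)\notin\Gamma$.

Let $\bar x_\eps\in\p\Omega$ be the point closest to $x_\eps$. By the uniform H\"older estimates, a further subsequence of $u_\eps(\bar x_\eps+\eps y,t_\eps+\eps^2\tau)$ converges to a solution $w\not\equiv1$ in $\{y\cdot\nu(\bar x)>0\}\times(-\infty,0]$. Since $u_\eps\ge\ub$ in $Q$ up to time $t_\eps$,
\[
w(y,\tau)\ge q(\bar n\cdot y-C)-\delta_0/2,\qquad\bar n:=\nabla\rho(\bar x,\bar t).
\]
For small $r$ we have $\cos\alpha<\bar n\cdot\nu(\bar x)<1$. This contradicts Proposition~\ref{prop:Liouville}.
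\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}
We show that $\chi_G$ is a supersolution. Let $\chi_G-\varphi$ have a local minimum at $(x_0,t_0)$, with $t_0>0$ and $\varphi(x_0,t_0)=0$.

If $(x_0,t_0)\in G$, then $\varphi$ has a local maximum there. For $x_0\in\Omega$ this gives~\eqref{eq:visc1}. For $x_0\in\p\Omega$ it gives $\nabla\varphi=-|\nabla\varphi|\nu$, and hence~\eqref{eq:visc2}.

Now let $(x_0,t_0)\notin G$, so that locally $\{\varphi>0\}\subset G$. Suppose that~\eqref{eq:visc1} and~\eqref{eq:visc2} both fail. Proposition~\ref{prop:touch} forces $\nabla\varphi(x_0,t_0)=0$. Then $x_0\in\Omega$, and near $(x_0,t_0)$ we have
\begin{align}\label{eq:degenerate}
\p_t\varphi<(I_d-n\otimes n):\nabla^2\varphi\quad\text{for all unit vectors }n .
\end{align}
We exclude this by the usual translation argument, cf.~\cite{BG}. After subtracting $|x-x_0|^4+|t-t_0|^2$, we may assume that $(x_0,t_0)$ is the only maximum point of $\varphi$ on $Q\setminus G$, where $Q$ is a small closed cylinder around it. For small $y\in\R^d$, let
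\[
f(y)=\max\{\varphi(x+y,t):(x,t)\in Q\setminus G\}.
\]
The maximum is attained at a point $(x_y,t_y)$ in the interior of $Q$. By~\eqref{eq:degenerate} and Proposition~\ref{prop:touch}, $\nabla\varphi(x_y+y,t_y)=0$. Hence $f(y')\ge f(y)-C|y-y'|^2$ for all small $y$ and $y'$. So $f$ is constant, and equal to $f(0)=0$.

In particular $\varphi(x_0+y,t_0)\le0$, so $\nabla^2\varphi(x_0,t_0)\le0$. By~\eqref{eq:degenerate}, $\p_t\varphi(x_0,t_0)<0$. If $(x,t)\notin G$ is close to $(x_0,t_0)$, then $\varphi(x_0,t)\le f(x_0-x)=0$, and therefore $t\ge t_0$. Thus $\overline{B_r(x_0)}\times[t_0-r,t_0)\subset G$ for some $r>0$. Lemma~\ref{lem:persist}, with $t_1<t_0$ close to $t_0$, gives $(x_0,t_0)\in G$. This is a contradiction, so $\chi_G$ is a supersolution.

By~\eqref{eq:data} and Lemma~\ref{lem:persist}, $\{g>s\}\times\{0\}\subset G$. For large $M>0$, the supersolution $s+M\chi_G$ therefore lies above $g$ at $t=0$. The comparison principle gives $U\le s+M\chi_G$, that is, $\{U>s\}\subset G$. The exponential rate was noted after Lemma~\ref{lem:decay}. The statements on $\{U<s\}$ follow by exchanging the phases.\qed

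\subsection{Proof of Proposition~\ref{prop:sharp}}
The solution of~\eqref{eq:LS} is
\[
U=\min\big\{3,\sqrt{|x|^2+2(d-1)t}\big\}.
\]
Only the inner sphere needs checking. There, test functions have normal gradient. Those touching from above satisfy $\p_\nu\varphi\ge0$, and hence the boundary inequality for subsolutions. Those touching from below satisfy~\eqref{eq:visc2} if $\p_\nu\varphi\le0$, and~\eqref{eq:visc1} if $0<\p_\nu\varphi\le\p_\nu U$. Thus $U(\cdot,t)>s$ on $\Ob$ for all $t>(s^2-1)/(2(d-1))$.

Take the usual truncated radial profiles as well-prepared data. They equal $-1$ in a fixed neighbourhood of the inner sphere. For small $\kappa>0$, let $Q$ solve
\[
Q'=\sqrt{2W(Q)+2\kappa(2-Q)},\qquad Q(0)=r_*,
\]
on the interval $[0,z_1]$ determined by $Q(z_1)=3/2$. Then $Q''=W'(Q)-\kappa$ and $Q'(0)<\sigma'(r_*)$. For small $\eps$, the function $\bar u=Q((|x|-1)/\eps)$ satisfies $\mathcal L\bar u=\kappa+O(\eps)>0$ in $\{1<|x|<1+\eps z_1\}$, and $\mathcal N\bar u<0$ on $\{|x|=1\}$. It lies strictly above $u_\eps$ initially and on the outer edge of this layer. By the first contact argument, $u_\eps<r_*$ on $\{|x|=1\}$ for all times. So the conclusion of Theorem~\ref{thm:level} fails.

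Finally, suppose that $\psi(u_\eps(t))\to c_0$ in $L^1(\Omega)$ along a subsequence, as Theorem~\ref{thm:main}~i) would require for large $t$. Integrate $Y\cdot\nabla(\psi(u_\eps)-c_0)$ by parts, where $|Y|\le1$ and $Y=\nu$ on $\p\Omega$. This shows that the bulk energy is at least $\int_{\p\Omega}(c_0-\psi(u_\eps))\,d\H^{d-1}-o(1)$. Since $\sigma\ge(\cos\alpha)\psi$, we obtain
\[
\liminf_{\eps\downarrow0}E_\eps(u_\eps(t))\ge E(\Omega)+(1-\cos\alpha)\big(c_0-\psi(r_*)\big)\H^{d-1}(\mathbb S^{d-1})>E(\Omega).
\]
Hence assertions i) and ii) of Theorem~\ref{thm:main} cannot both hold.\qed

\end{document}
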